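\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\title[Power discriminants and critically good reduction]{On discriminants that are perfect powers, and critically good reduction for endomorphisms of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ram}{\mathcal{R}}

\begin{document}

\begin{abstract}
We consider the equation $\Delta(f)=z^m$, where $\Delta(f)$ is the discriminant of a monic polynomial of degree $n\geq3$. We prove that it has finitely many classes of primitive solutions over every ring of $S$-integers if and only if $1/m+1/n<1/2$. The proof rests on a finiteness theorem for configurations of points on $\PP^1$ which are allowed to collide at arbitrarily many places. We also extend the Shafarevich theorems of Szpiro--Tucker and Szpiro--West to classes of rational maps whose places of critically bad reduction are not prescribed.
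\end{abstract}

\maketitle

\section{Introduction}

In what follows $K$ is a number field, $S$ is a finite set of places of $K$ which includes the archimedean ones, and $O_S$ is the ring of $S$-integers. A finite place $v$ is regarded as a valuation with $v(K^*)=\Z$, and is extended to $\Qb$. If $\alpha=[a_0:a_1]$ and $\beta=[b_0:b_1]$ are distinct points of $\PP^1(\Qb)$, written with $\min_i v(a_i)=\min_i v(b_i)=0$, we put
$$\delta_v(\alpha,\beta)=v(a_0b_1-a_1b_0).$$
The two points \emph{collide} at $v$ if $\delta_v(\alpha,\beta)>0$.

Let $\Phi$ be an endomorphism of $\PP^1$ over $K$, with set of ramification points $\Ram_\Phi$ and reduction $\Phi_v$. It has \emph{simple good reduction} (S.G.R.) at $v$ if $\deg\Phi_v=\deg\Phi$. It has \emph{critically good reduction} (C.G.R.) at $v$ if no collision occurs inside $\Ram_\Phi$ or inside $\Phi(\Ram_\Phi)$. Canci, Peruginelli and Tossici \cite{CPT} showed that C.G.R. implies S.G.R. when $\Phi_v$ is separable.

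The interest of C.G.R. comes from a theorem of Szpiro and Tucker \cite{SzT}. Call two maps \emph{$K$-equivalent} if they differ by composition on both sides with elements of ${\rm PGL}(2,K)$. Then the maps of a given degree which ramify at three or more points and have C.G.R. outside $S$ form finitely many $K$-equivalence classes. Behind this statement is the finiteness of binary forms and polynomials with given discriminant, due to Birch--Merriman \cite{BM} and Gy\H{o}ry (see \cite{EG}).

In all these results the places where points collide are fixed in advance. We show that finiteness persists when pairs of points may collide anywhere, provided that the depth of each collision is suitably divisible. For the branch points of a rational map such a divisibility often holds automatically.

\begin{Def}
Let $m\geq2$. A finite Galois-stable set $Z\subset\PP^1(\Qb)$ has \emph{$m$-good reduction} at $v$ if no three of its points collide at $v$, and $2\delta_v(\alpha,\beta)\in m\Z$ for all distinct $\alpha,\beta\in Z$.
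\end{Def}

The basic example comes from the equation
\begin{equation}\label{eq:main}
\Delta(f)=z^m,\qquad f\in O_S[x]\ \text{monic of degree } n,\quad 0\neq z\in O_S.
\end{equation}
We call a solution \emph{primitive} if the reduction of $f$ has at least $n-1$ distinct roots at every $v\notin S$. The set of roots of such an $f$ has $m$-good reduction outside $S$. Two polynomials $f,g$ are in the same \emph{class} if $g(x)=u^{-n}f(ux+b)$ with $u\in O_S^*$ and $b\in O_S$.

\begin{Teo}\label{thm:disc}
Let $n\geq3$ and $m\geq2$.
\begin{itemize}
\item[a)] Suppose that $1/m+1/n<1/2$. Then the monic separable polynomials of degree $n$ in $O_S[x]$ whose set of roots has $m$-good reduction outside $S$ lie in finitely many classes. In particular this holds for the primitive solutions of \eqref{eq:main}.
\item[b)] Suppose that $1/m+1/n\geq1/2$. Then, for suitable $K$ and $S$, equation \eqref{eq:main} has infinitely many primitive solutions, no two of which are related by an affine substitution over $\Qb$.
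\end{itemize}
\end{Teo}

For instance, in each degree $n\geq7$ the discriminant is a cube for only finitely many primitive classes. When $n=3$ the equation reduces to $-4a^3-27b^2=z^m$ with $a,b$ coprime, and part a) is the case of signature $(2,3,m)$ of the theorem of Darmon and Granville \cite{DG}. When $m\geq8$ is even, the splitting field of $f$ is unramified at the odd places outside $S$, and part a) follows easily from their theorem. For odd $m$ the splitting field may ramify at any prime dividing $z$, so the roots cannot be assumed to lie in a fixed field. One is then dealing with rational points on an orbifold of dimension $n-2$: the weighted projective space $\PP(2,3,\dots,n)$, with multiplicity $m$ along the irreducible discriminant divisor. Its canonical class has degree
$$n(n-1)\Big(1-\frac1m\Big)-\sum_{j=2}^n j=n(n-1)\Big(\frac12-\frac1m-\frac1n\Big).$$
So finiteness holds exactly when this class is ample, as Campana's conjectures \cite{Cam} suggest.

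Part a) is deduced from a statement in which the points carry weights.

\begin{Def}
A \emph{weight system} on a finite Galois-stable set $Z\subset\PP^1(\Qb)$ is a Galois-invariant function $\mu\colon Z\to\Q\cap(0,1)$ such that $|\mu|=\sum_\alpha\mu_\alpha$ is an integer with $2\leq|\mu|\leq\#Z-2$. The pair $(Z,\mu)$ is \emph{admissible} at $v$ if no three points of $Z$ collide at $v$ and, whenever $\alpha$ and $\beta$ collide,
$$(1-\mu_\alpha-\mu_\beta)\,\delta_v(\alpha,\beta)\quad\text{is a non-zero integer.}$$
\end{Def}

\begin{Teo}\label{thm:weights}
Fix integers $r$ and $N$. Consider all pairs $(Z,\mu)$ with $\#Z=r$ and $\mu(Z)\subset\frac1N\Z$ which are admissible at every $v\notin S$. The cross-ratios of quadruples of distinct points of these sets $Z$ take finitely many values. Moreover there are a finite set $S'\supset S$ and a constant $c$ such that, for all these $Z$ and all distinct $\alpha,\beta\in Z$,
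$$\delta_v(\alpha,\beta)=0\ \text{ if } v\notin S',\qquad \delta_v(\alpha,\beta)\leq c\ \text{ if } v\notin S.$$
\end{Teo}

We now return to rational maps. A map of degree $d$ with $2d-2$ branch points can degenerate in three elementary ways. Its degree can drop, two distinct ramification points can acquire the same image, or two ramification points can merge into one of index $3$. Critically good reduction excludes all three. The next theorem says that the third need not be excluded.

\begin{Teo}\label{thm:maps}
Let $d\geq5$. There are finitely many $K$-equivalence classes of endomorphisms $\Phi$ of $\PP^1$ of degree $d$ over $K$ such that, at every $v\notin S$:
\begin{itemize}
\item[1)] $\Phi$ has S.G.R. and $\Phi_v$ is separable;
\item[2)] each geometric fibre of $\Phi_v$ contains at most one ramification point, and its index is at most $3$.
\end{itemize}
\end{Teo}

For polynomials, Theorem \ref{thm:weights} also allows ramification points of higher index to merge.

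\begin{Cor}\label{cor:poly}
Let $a,n$ be positive integers with $1/(2a+1)+1/n<1/2$. There are finitely many $K$-equivalence classes of polynomials $\Phi\in K[x]$ whose derivative has exactly $n$ distinct roots, all of multiplicity $a$, and which satisfy the following at every $v\notin S$: the map $\Phi$ has S.G.R., no three roots of $\Phi'$ collide, and roots of $\Phi'$ which do not collide have images which do not collide.
\end{Cor}

To prove Theorem \ref{thm:weights} we attach to $(Z,\mu)$ a cyclic cover of $\PP^1$ branched along $Z$. This curve degenerates when points collide, but we show that a large factor of its Jacobian keeps good reduction, and we apply Faltings' theorem \cite{Fal} to that factor. The ingredients have a long history. The factor in question and its monodromy are those of Deligne and Mostow \cite{DM,Mo}, and admissibility is modelled on their integrality conditions. We do not need the monodromy group to be a lattice in a complex ball. The local Torelli computation in Lemma \ref{lem:torelli} is standard; compare \cite{McM}. For four points, abelian varieties of this type were applied to generalized Fermat equations by Darmon \cite{Dar}. Period maps have been combined with Faltings' theorem in many settings, for example in \cite{Ull} and \cite{JL}. Theorem \ref{thm:maps} uses a different auxiliary curve, the classical Poncelet curve of a pencil (see \cite{Tr}).

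Our last result is dynamical. Szpiro and West \cite{SzW} obtained finiteness up to conjugation by asking that no collision occur outside $S$ in the set $Z_\Phi=\Ram_\Phi\cup\Phi(\Ram_\Phi)$. For a general map of degree $d$ this set has $4d-4$ points.

\begin{Cor}\label{cor:dyn}
Let $d\geq3$. The endomorphisms $\Phi$ of $\PP^1$ of degree $d$ over $K$ such that $Z_\Phi$ has $4d-4$ points and $4$-good reduction outside $S$ lie in finitely many conjugacy classes over $\Qb$. The number of their $K$-rational preperiodic points is bounded in terms of $d$, $K$ and $S$.
\end{Cor}

The hypothesis does not imply S.G.R. outside $S$ (Example \ref{ex:bad}). Corollary \ref{cor:dyn} is nevertheless far from the Uniform Boundedness Conjecture of Morton and Silverman \cite{MoS}, since the bound comes from the finiteness of the set of maps. We also point out that our finiteness results give no way of listing the solutions, because Faltings' theorem is not effective.

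\section{Proof of the main results}

We use two results from \cite{Fal}. Over $K$ there are finitely many isomorphism classes of abelian varieties of given dimension, with a polarization of given degree and good reduction outside $S$. The same holds for curves of a given genus $\geq2$ with good reduction outside $S$.

Let $(Z,\mu)$ be as in Theorem \ref{thm:weights}; note that $r\geq4$. Treating the divisors of $N$ one at a time, we may assume that $N$ is the least common denominator of the weights. Put $k_\alpha=N\mu_\alpha$. Choose a finite set $S_1\supset S$, containing the places which divide $2N$, such that $O_{S_1}$ is a principal ideal domain. There is a binary form $F$ of degree $N|\mu|$ and divisor $\sum k_\alpha[\alpha]$ whose coefficients lie in $O_{S_1}$ and generate the unit ideal. Let $C$ be the smooth projective curve over $K$ defined by
$$y^N=F(x,1).$$
It is geometrically connected and branched exactly along $Z$. The group $U$ of $N$-th roots of unity acts on it by multiplication on $y$.

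For each proper divisor $N'$ of $N$ there is a norm map from the Jacobian of $C$ to that of the curve $y^{N'}=F(x,1)$. Let $A$ be the identity component of the intersection of their kernels. This is an abelian variety over $K$, and we give it the polarization induced from the Jacobian. Its first cohomology is the sum of the eigenspaces $H^1(C)_\chi$, where $\chi$ runs over the faithful characters of $U$.

\begin{Lemma}\label{lem:good}
If $v\notin S_1$ and $(Z,\mu)$ is admissible at $v$, then $A$ has good reduction at $v$.
\end{Lemma}

\begin{proof}
Let $M$ be the maximal unramified extension of $K_v$, with valuation ring $O_M$, and let $I$ be its absolute Galois group. We use geometric \'etale cohomology with coefficients in $\Qb_2$. By the criterion of N\'eron--Ogg--Shafarevich \cite{ST}, it is enough to show that $I$ acts trivially on $H^1(C)_\chi$ for every faithful $\chi$.

After a change of coordinates in ${\rm GL}(2,O_M)$, all points of $Z$ are finite and $v$-integral. By Gauss' lemma the leading coefficient of $F$ is then a unit, hence an $N$-th power in $M$. So we may take $F=\prod_\alpha(x-\alpha)^{k_\alpha}$.

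The marked line $(\PP^1,Z)$ has, over a finite extension of $M$, a semistable model whose special fibre consists of the line with coordinate $x$ and of one further line for each colliding pair. Since $v\nmid N$, the normalization of this model in $C$ is semistable after a further finite extension; see \cite{BW}. The group $H^1(C)$ therefore has a filtration, stable under $U$ and $I$, with three graded pieces. The outer two are, up to Tate twist, the first cohomology and homology of the dual graph. The middle one is the sum of the groups $H^1$ of the normalized components, and $I$ acts on it through its action on the special fibre.

Consider a node lying over the node attached to a pair $\{\alpha,\beta\}$. The order of its stabilizer in $U$ is the denominator of $\mu_\alpha+\mu_\beta$, which is greater than $1$ because $\mu_\alpha+\mu_\beta\neq1$. So a faithful character does not occur in the permutation representation of $U$ on the nodes. Orienting all edges away from the $x$-line, we see that it does not occur in the two outer pieces either. Hence $H^1(C)_\chi$ is the $\chi$-part of the middle piece.

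The components over the $x$-line are described by the reductions of $x$ and $y$, so $I$ acts trivially on them. It remains to study the part $E$ of the normalized special fibre which lies over the line attached to a pair $\{\alpha,\beta\}$.

The group $I$ preserves this pair. Put
$$\gamma=\frac{\alpha+\beta}2\in M,\qquad \eta=\frac{\alpha-\beta}2,\qquad \delta=v(\eta)=\delta_v(\alpha,\beta).$$
Then $\eta^2\in M$. If $\delta\in\Z$, then $\eta\in M$. If not, $I$ exchanges $\alpha$ and $\beta$, so that $k_\alpha=k_\beta$. In either case
$$F=(x-\alpha)^{k_\alpha}(x-\beta)^{k_\beta}G(x),$$
where $G\in O_M[x]$ and $G(\gamma)$ is a unit. Choose $\theta$ such that
$$\theta^N=\eta^{k_\alpha+k_\beta}G(\gamma)\in M.$$
In the coordinates given by $x=\gamma+\eta u$ and $y=\theta w$, the curve $E$ is the smooth, possibly disconnected, model of
$$w^N=(u-1)^{k_\alpha}(u+1)^{k_\beta}.$$
Admissibility says that $v(\theta)=(\mu_\alpha+\mu_\beta)\delta$ is congruent to $\delta$ modulo $\Z$. Thus $(\theta/\eta)^{2N}$ is an element of $M$ whose valuation is divisible by $2N$, and it follows that $\theta/\eta\in M$.

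If $\delta\in\Z$, the coordinates $u,w$ are defined over $M$, and $I$ acts trivially on $E$. Suppose that $\delta\notin\Z$. Then $N$ is even, since $Nv(\theta)\in\Z$, and $I$ acts on $E$ through the involution $(u,w)\mapsto(-u,-w)$. The involution $(u,w)\mapsto(u,-w)$ acts on $H^1(E)_\chi$ by $\chi(-1)=-1$. The quotient of $E$ by $(u,w)\mapsto(-u,w)$ is the curve $w^N=(t-1)^{k_\alpha}$, all of whose components are rational, so this involution also acts by $-1$. Their product acts trivially.
\end{proof}

Now order $Z$ and keep the list of weights fixed. The construction of $A$ works in families, and gives a morphism $\tau$, defined over $\Qb$, from the moduli space $M_{0,r}$ of $r$-pointed lines to a moduli space of polarized abelian varieties. In particular the dimension of $A$ and the degree of its polarization depend only on the weights.

\begin{Lemma}\label{lem:torelli}
The morphism $\tau$ has finite fibres.
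\end{Lemma}

\begin{proof}
It suffices to prove that the period map of $A$ is an immersion over $\C$. Choose the coordinate so that $\infty\notin Z$, and let $P(x)=\prod_{\alpha\in Z}(x-\alpha)$. The cotangent space of $M_{0,r}$ at $Z$ has basis
$$\frac{x^l\,dx^2}{P(x)},\qquad 0\leq l\leq r-4.$$
Pull-back identifies it with the space of $U$-invariant holomorphic quadratic differentials on $C$. The codifferential of the period map takes two holomorphic $1$-forms belonging to $A$ to the $U$-invariant part of their product.

The forms
$$\frac{x^i\,dx}{y}\quad(0\leq i\leq|\mu|-2),\qquad \frac{x^j\,y\,dx}{P(x)}\quad(0\leq j\leq r-|\mu|-2)$$
are holomorphic on $C$. Indeed their exponents at $\alpha$ are at least $-\mu_\alpha$ and $\mu_\alpha-1$ respectively, both greater than $-1$, and they are $O(|x|^{-2})\,dx$ at infinity. They belong to faithful characters. Both ranges are non-empty by the definition of a weight system, and the products $x^{i+j}dx^2/P(x)$ give the whole basis above. So the codifferential is surjective.
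\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
There are finitely many possible lists of weights, so we fix one. By Lemma \ref{lem:good} and Faltings' theorem, the polarized abelian variety $A$ has finitely many possibilities. By Lemma \ref{lem:torelli} the same is true for the point of $M_{0,r}(\Qb)$ defined by $Z$. This proves the first assertion.

Suppose that $\alpha,\beta\in Z$ collide at some $v\notin S$, and take two further points $\alpha',\beta'$ of $Z$. Neither of them collides with $\alpha$ or $\beta$. Hence one of the cross-ratios of these four points has valuation
\begin{equation}\label{eq:cross}
\delta_v(\alpha,\beta)+\delta_v(\alpha',\beta')-\delta_v(\alpha,\alpha')-\delta_v(\beta,\beta')\geq\delta_v(\alpha,\beta).
\end{equation}
This cross-ratio lies in a fixed finite set of non-zero algebraic numbers, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc} a)]
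Give each root of $f$ the weight $\mu_0=1/2-1/m$. The hypothesis means that $n\mu_0>1$, and then also $n(1-\mu_0)>1$. If $n\mu_0$ is an integer, let $Z$ be the set of roots. Otherwise add to it the point $\infty$, with weight $\lceil n\mu_0\rceil-n\mu_0$. In both cases
$$|\mu|=\lceil n\mu_0\rceil\geq2,\qquad \#Z-|\mu|=\lceil n(1-\mu_0)\rceil\geq2,$$
so we have a weight system.

Let $v\notin S$. No root collides with $\infty$, and for two colliding roots the number $(1-2\mu_0)\delta_v(\alpha,\beta)=2\delta_v(\alpha,\beta)/m$ is a non-zero integer. So $(Z,\mu)$ is admissible at $v$. By Theorem \ref{thm:weights}, the ideal $\Delta(f)O_S$ has finitely many possibilities. Finally, the monic polynomials of degree $n$ in $O_S[x]$ whose discriminant generates a given non-zero ideal lie in finitely many classes, by Gy\H{o}ry's theorem \cite[Chapter 8]{EG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
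Enlarge $S$ so that it contains the places above all primes up to $d=an+1$, and let $v\notin S$. Then $\Phi$ and $\Phi'$ have $v$-integral coefficients, and their leading coefficients are $v$-units. Suppose that two roots $\alpha,\beta$ of $\Phi'$ collide. We can write $\Phi'=(x-\alpha)^a(x-\beta)^ah(x)$, where $h$ is $v$-integral and $h(\beta)$ is a unit. Then
$$\Phi(\alpha)-\Phi(\beta)=(\alpha-\beta)^{2a+1}\int_0^1t^a(t-1)^a\,h\big(\beta+(\alpha-\beta)t\big)\,dt .$$
The integration involves only denominators up to $d$. So the integral is congruent to the unit $(-1)^a(a!)^2h(\beta)/(2a+1)!$, and
$$\delta_v(\Phi(\alpha),\Phi(\beta))=(2a+1)\,\delta_v(\alpha,\beta).$$
Moreover $2\delta_v(\alpha,\beta)\in\Z$, because inertia fixes $(\alpha-\beta)^2$.

It follows that the $n$ finite branch points of $\Phi$ are distinct, and that they form a set with $(2a+1)$-good reduction outside $S$. They are the roots of a monic polynomial in $O_S[x]$. By Theorem \ref{thm:disc} a) they do not collide outside a fixed finite set $S'$, and hence neither do the roots of $\Phi'$. Thus $\Phi$ has C.G.R. outside $S'$, and \cite{SzT} applies.
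\end{proof}

We turn to Theorem \ref{thm:maps}. Let $\Phi=[F:G]$ have degree $d$. For $\mathbf x=(x_0,x_1)$ and $\mathbf y=(y_0,y_1)$, the expression
$$\frac{F(\mathbf x)G(\mathbf y)-F(\mathbf y)G(\mathbf x)}{x_0y_1-x_1y_0}$$
is a symmetric form of bidegree $(d-1,d-1)$. It defines a curve $\Pi_\Phi$ of degree $d-1$ in the plane $\PP^2={\rm Sym}^2\PP^1$, the \emph{Poncelet curve} of $\Phi$.

\begin{Lemma}\label{lem:smooth}
Suppose that the residue characteristic of $v$ exceeds $d$, and that $\Phi$ satisfies conditions 1) and 2) of Theorem \ref{thm:maps} at $v$. Then $\Pi_\Phi$ is smooth and has good reduction at $v$.
\end{Lemma}

\begin{proof}
By 1), the reduction of $\Pi_\Phi$ is $\Pi_{\Phi_v}$, and we only have to check that this curve is smooth. At a pair $\{x,y\}$ with $x\neq y$ it is locally given by $\Phi_v(x)=\Phi_v(y)$. It is singular there only if both points are ramified, which 2) forbids.

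Consider next a diagonal pair, supported at a point of ramification index $e$. In suitable formal coordinates $\Phi_v(x)=x^e$, and the local equation is $(x^e-y^e)/(x-y)$. In terms of the local coordinates $s=x+y$ and $t=xy$ of the plane, this is $1$, $s$ or $s^2-t$, according as $e=1$, $2$ or $3$. None of these defines a singular point.
\end{proof}

The next lemma is related to the finiteness properties of Barth's morphism studied by Le Potier (see \cite{LT}). We give a direct argument.

\begin{Lemma}\label{lem:poncelet}
Let $\Pi$ be a smooth complex plane curve of degree $d-1\geq4$. Up to composition on both sides with elements of ${\rm PGL}(2,\C)$, there are finitely many maps $\Phi$ of degree $d$ with $\Pi_\Phi\cong\Pi$.
\end{Lemma}

\begin{proof}
For $x\in\PP^1$, let $\nu(x)$ be the line of ${\rm Sym}^2\PP^1$ formed by the pairs which contain $x$. The map $\nu$ parametrizes a smooth conic in the dual plane. Isomorphic smooth plane curves of degree at least $4$ are projectively equivalent. So we may assume that $\Pi_\Phi=\Pi$, at the price of moving $\nu$. If $x_1,\dots,x_d$ is an unramified fibre of $\Phi$, then for each $i$
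\begin{equation}\label{eq:polygon}
\nu(x_i)\cdot\Pi=\sum_{j\neq i}\nu(x_i)\cap\nu(x_j).
\end{equation}
The conic determines $\nu$ up to reparametrization, and then \eqref{eq:polygon} determines the fibres of $\Phi$. Hence it suffices to show that only finitely many conics occur.

The conics which occur form a constructible subset of the affine variety of smooth conics. If this subset is infinite, there is a family $(\nu,\Phi)$ over a punctured formal disc which satisfies \eqref{eq:polygon} and whose conic tends to a singular one. After a base change, $\Phi$ extends to a finite morphism $\mathcal X\to\mathcal Y$ of semistable models such that $\nu$ extends to $\mathcal X$; see \cite{Liu}. On the special fibre $\mathcal X_0$ the map $\nu$ has total degree $2$, and its image consists of one or two pencils of lines. Call a component of $\mathcal X_0$ \emph{moving} if $\nu$ does not contract it.

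Take a general point of the image in $\mathcal Y$ of a moving component. It has $d$ distinct preimages $x_1,\dots,x_d$, each of them general on its component. Put $\ell_j=\nu(x_j)$. Passing to the limit in \eqref{eq:polygon} along a section through the chosen point, we obtain
$$\ell_i\cdot\Pi=\sum_{j\neq i}z_{ij},\qquad z_{ij}\in\ell_i\cap\ell_j.$$
Suppose that $x_i$ lies on a moving component, and let $q$ be the centre of the corresponding pencil. Then $\ell_i$ is a general line through $q$. As $\Pi$ is smooth, we have $z_{ij}\neq q$ for at least $d-2$ indices $j$. These points $z_{ij}$ avoid any finite subset of $\Pi$ fixed in advance. In particular they lie on none of the finitely many lines which are images of contracted components. So for these indices $x_j$ lies on a moving component, and either $\ell_j=\ell_i$ or $q\notin\ell_j$.

If there is only one pencil, then $\ell_j=\ell_i$ for all these indices. This can happen for at most one $j$, because $\nu$ has degree $2$, and we have a contradiction. So there are two moving components, mapped isomorphically onto distinct pencils. Then at least $d-2$ of the points $x_j$ lie on the one which does not contain $x_i$. Repeating the argument with one of these points in place of $x_i$, we find that each moving component contains at least $d-2$ of the $d$ points. This is impossible for $d\geq5$.
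\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Enlarge $S$ so that it contains the places above all primes up to $d$. By Lemma \ref{lem:smooth}, the curve $\Pi_\Phi$ has genus $(d-2)(d-3)/2\geq3$ and good reduction outside $S$. By Faltings' theorem and Lemma \ref{lem:poncelet}, the cross-ratios of the points of $\Ram_\Phi$ lie in a fixed finite set.

Let $v\notin S$. By 1) the ramification divisor of $\Phi$ reduces to that of $\Phi_v$, and by 2) the latter is supported at no fewer than $d-1\geq4$ points. So if $\alpha,\beta\in\Ram_\Phi$ collide, there are two other ramification points which collide with neither of them. By \eqref{eq:cross}, the place $v$ belongs to a fixed finite set $S'\supset S$. Outside $S'$ the ramification points do not collide, and by 2) neither do their images. Hence $\Phi$ has C.G.R. outside $S'$, and we conclude by \cite{SzT}.
\end{proof}

\section{Some examples}

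We first construct the infinite families required for part b) of Theorem \ref{thm:disc}. For $n=3$ they are classical; see \cite{DG} and \cite{Beu}.

\begin{proof}[Proof of Theorem \ref{thm:disc} b)]
Let $\mathcal P$ be the weighted projective stack $\PP(2,\dots,n)$. It parametrizes the polynomials $x^n+a_2x^{n-2}+\dots+a_n\neq x^n$ up to scaling of $x$. Let $W\subset\mathcal P$ be the closed locus of polynomials with at most $n-2$ distinct roots, which has codimension at least $2$. We claim that over $\Qb$ there are a smooth projective curve $B$ of genus at most $1$ and a non-constant morphism $B\to\mathcal P\setminus W$ such that the pull-back of $\Delta$ is non-zero and has divisor divisible by $m$.

Suppose that $1/m+1/n>1/2$. Then either $m=2$, or $(n,m)$ is one of
$$(3,3),\quad(3,4),\quad(3,5),\quad(4,3),\quad(5,3).$$
To these cases correspond the reflection groups $S_n$ and $G_4$, $G_8$, $G_{16}$, $G_{25}$, $G_{32}$, acting on $\C^{n-1}$ and generated by reflections of order $m$. By Orlik and Solomon \cite{OS}, each has the same discriminant as $S_n$. That is, it has basic invariants $a_2,\dots,a_n$, of degrees $2\kappa,\dots,n\kappa$ for some integer $\kappa$, such that
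$$\Delta(x^n+a_2x^{n-2}+\dots+a_n)=\prod_H l_H^{\,m},$$
where the $l_H$ are linear forms defining the reflecting hyperplanes. These invariants give a finite morphism $\PP^{n-2}\to\mathcal P$. We let $B$ be a general line.

Suppose that $1/m+1/n=1/2$, so that $(n,m)$ is $(3,6)$, $(4,4)$ or $(6,3)$. These are parabolic cases of the uniformization by Lauricella functions, with $n$ equal weights $1/2-1/m$; see \cite[Section 5]{CHL} and \cite[Section 3]{Loo}. The orbifold obtained from $\mathcal P$ by giving multiplicity $m$ to the discriminant is, away from $W$, the quotient of $\C^{n-2}$ by a complex crystallographic reflection group $\Gamma$, and the coarse space of $\mathcal P$ is $\C^{n-2}/\Gamma$. Let $X$ be the quotient of $\C^{n-2}$ by the translation subgroup of $\Gamma$. It is an abelian variety, finite over this coarse space. If $\rho$ is the linear part of a reflection in $\Gamma$, then $(1-\rho)X$ is an elliptic curve. We let $B$ be a general translate of it.

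In both cases the finite cover descends to $\Qb$, since its branch locus is defined over $\Q$. A general $B$ avoids the preimage of $W$, for dimension reasons, and is not contained in the preimage of the discriminant. This proves the claim.

The morphism $B\to\mathcal P$ is given by a line bundle $L$ and sections $a_j$ of $L^j$. Choose $K$ so that these data are defined over $K$ and $B(K)$ is infinite. Choose $S$ so that $O_S$ is principal and $B$ has a smooth proper model over $O_S$, to which the morphism to $\mathcal P\setminus W$ extends and on which the divisor of $\Delta$ is still divisible by $m$. Each point of $B(K)$ extends to an $O_S$-point, along which $L$ is trivial. Apart from finitely many points, we obtain in this way a monic $f\in O_S[x]$ which has at least $n-1$ distinct roots modulo every $v\notin S$ and satisfies $\Delta(f)=\varepsilon z^m\neq0$ with $\varepsilon\in O_S^*$.

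Adjoining to $K$ the $m$-th roots of a finite set of generators of $O_S^*$ turns all these into primitive solutions of \eqref{eq:main}. They give infinitely many points of $\mathcal P$, because the morphism is not constant.
\end{proof}

\begin{Ex}
Some primitivity condition is necessary. Replacing $f(x)$ by $\lambda^nf(x/\lambda)$ multiplies the discriminant by $\lambda^{n(n-1)}$. If $m$ is prime to $n(n-1)$, every monic separable $f\in O_S[x]$ becomes a solution of \eqref{eq:main} when $\lambda$ is a suitable power of $\Delta(f)$.
\end{Ex}

\begin{Ex}
Theorem \ref{thm:weights} contains the theorem of Darmon and Granville on generalized Fermat equations, for all signatures. Let $e_1,e_2,e_3\geq2$ be integers such that $\sigma=\sum1/e_i<1$, and let $A_1x_1^{e_1}+A_2x_2^{e_2}+A_3x_3^{e_3}=0$, with $A_i\in O_S^*$ and with non-zero, pairwise coprime $x_i\in O_S$. Choose $\alpha_1,\alpha_2,\alpha_3\in O_S$ such that $\alpha_j-\alpha_k=A_ix_i^{e_i}$ for every cyclic permutation $(i,j,k)$. Put
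$$Z=\{\alpha_1,\alpha_2,\alpha_3,\infty\},\qquad \mu_{\alpha_i}=\frac{1-\sigma}2+\frac1{e_i},\qquad \mu_\infty=\frac{1+\sigma}2.$$
These weights lie in $(0,1)$ and have sum $2$. Since $1-\mu_{\alpha_j}-\mu_{\alpha_k}=1/e_i$, the pair $(Z,\mu)$ is admissible outside $S$.
\end{Ex}

\begin{Ex}
The word ``non-zero'' cannot be dropped from the definition of admissibility. Otherwise every set $\{0,1,\lambda,\infty\}$ with $\lambda\in K\setminus\{0,1\}$, with all weights equal to $1/2$, would be admissible at every place.
\end{Ex}

\begin{Ex}
Theorem \ref{thm:maps} fails in degree $3$, where condition 2) is automatic. For $a\in\Z$, the map $\Phi(x)=(x^3+ax+1)/x^2$ satisfies 1) at every prime greater than $3$. Its ramification points are the roots of $x(x^3-ax-2)$, and their cross-ratio varies with $a$. We make no claim in degree $4$.
\end{Ex}

\section{An application to arithmetical dynamics}

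We begin by checking that the local hypothesis of Corollary \ref{cor:dyn} allows the degree to drop under reduction.

\begin{Ex}\label{ex:bad}
Let $v$ have residue characteristic greater than $d$, and let $\pi\in K$ be a uniformizer. Let $\Psi$ be a map of degree $d-1$ with S.G.R. at $v$, and let $b\in K$ be such that $b$ and $\Psi(b)$ are $v$-integral. Suppose that $Z_\Psi\cup\{b,\Psi(b)\}$ consists of $4d-6$ points, no two of which collide. Put
$$\Phi(x)=\Psi(x)+\frac{\pi^4}{x-b}.$$
This map has degree $d$ and reduction $\Psi_v$, so it does not have S.G.R. at $v$. Of its ramification points, $2d-4$ are congruent to those of $\Psi$. The other two are $b\pm\pi^2\Psi'(b)^{-1/2}$ and have images $\Psi(b)\pm2\pi^2\Psi'(b)^{1/2}$, up to terms of higher valuation. So $Z_\Phi$ contains exactly two colliding pairs, each with $\delta_v=2$, and it has $4$-good reduction at $v$.
\end{Ex}

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
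Give every point of $Z_\Phi$ the weight $1/4$. The sum of the weights is $d-1$, and $2\leq d-1\leq4d-6$, so this is a weight system. For these weights, admissibility is the same as $4$-good reduction. By Theorem \ref{thm:weights}, the set $Z_\Phi$ has finitely many possibilities up to ${\rm PGL}(2,\Qb)$. After conjugating, and up to finitely many choices, we may thus assume that $\Ram_\Phi$ and $\Phi(\Ram_\Phi)$ are fixed.

By the Riemann existence theorem there are finitely many covers of degree $d$ with a given branch locus. So $\Phi=\Psi\circ\gamma$, where $\Psi$ belongs to a finite set and $\gamma\in{\rm PGL}(2,\Qb)$. The map $\gamma$ carries $\Ram_\Phi$ onto $\Ram_\Psi$, and these sets have at least three elements, so $\gamma$ has finitely many possibilities. This proves the first assertion.

Fix a representative $\Phi_0$ of each conjugacy class. A transformation conjugating $\Phi$ to $\Phi_0$ is determined by the images of three ramification points, so it is defined over a number field of bounded degree. It sends the $K$-rational preperiodic points of $\Phi$ injectively to preperiodic points of $\Phi_0$ of bounded degree. These form a finite set by Northcott's theorem \cite{Nor}.
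\end{proof}

\end{document}
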